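\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\ha{\mathcal{A}}
\def\hd{\mathcal{D}}
\def\hi{\mathcal{I}}
\def\hl{\mathcal{L}}
\def\hx{\mathcal{X}}
\def\hz{\mathcal{Z}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\sd{\mathbin{\triangle}}

\begin{document}
\title{\bf\Large A Complete Intersection Theorem for Distinct Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many different sets can occur as $F\cap G$ when $F$ and $G$ run over two cross $t$-intersecting families of $k$-subsets of an $n$-set, $n>2k-t$. We prove that there is an absolute constant $C$ such that, for every $t$ and every $n\geq C(k-t)$, the maximum is attained by two copies of a Frankl family $\{F\colon |F\cap[t+2r]|\geq t+r\}$. For $t\geq2$ the same holds if only pairs with $F\neq G$ are counted. This is an analogue of the Ahlswede--Khachatrian theorem, and every $r\geq 1$ is optimal for some parameters. For $t\geq 2$, the previous result, due to Frankl and Wang, concerned a single family and $n\geq3(t+2)^3k^2$, where $r=1$ is optimal. We also show that for fixed $t$ and large $k$ no Frankl family is optimal when $2k\leq n\leq(2+\eps)k$. This answers a question of Frankl, Kiselev and Kupavskii.
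\end{abstract}

\section{Introduction}

Throughout, $n,k,t$ are integers with $k>t\geq1$ and $n>2k-t$. We write $[n]=\{1,\ldots,n\}$, and $\binom{[n]}{k}$ for the family of its $k$-subsets. Families $\hf,\hg\subset\binom{[n]}{k}$ are {\it cross $t$-intersecting} if $|F\cap G|\geq t$ whenever $F\in\hf$ and $G\in\hg$. If this holds with $\hg=\hf$, then $\hf$ is {\it $t$-intersecting}. For $0\leq r\leq k-t$ and a set $M\subset[n]$ of size $t+2r$, the {\it Frankl family}
\[
\ha(M)=\left\{F\in\binom{[n]}{k}\colon |F\cap M|\geq t+r\right\}
\]
is $t$-intersecting. Put $\ha_r=\ha([t+2r])$. Erd\H{o}s, Ko and Rado \cite{EKR} showed that the star $\ha_0$ is the largest $t$-intersecting family when $n$ is large. The answer for general $n$ was conjectured by Frankl \cite{F78} and proved by Ahlswede and Khachatrian.

\medskip
\noindent{\bf Complete Intersection Theorem (\cite{AK}).} Every $t$-intersecting $\hf\subset\binom{[n]}{k}$ satisfies $|\hf|\leq\max_r|\ha_r|$.
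\medskip

Our subject is the corresponding problem in which one counts intersections instead of members.

\begin{defn}[\cite{FKK,FW}]
For two families $\hf,\hg$ let
\[
\hf\wedge\hg=\{F\cap G\colon F\in\hf,\ G\in\hg\},\qquad
\hi(\hf,\hg)=\{F\cap G\colon F\in\hf,\ G\in\hg,\ F\neq G\},
\]
and abbreviate $\hi(\hf,\hf)$ to $\hi(\hf)$.
\end{defn}

Frankl, Kiselev and Kupavskii \cite{FKK} proved that for $t=1$ and $n\geq50k^2$ the family $\ha_1$ maximizes $|\hi(\hf)|$. They noticed that $\ha_2$ does better for $n<(3-\eps)k$, and asked whether, away from $n=2k$, some $\ha_r$ is always optimal. Frankl and Wang \cite{FW} showed that $\ha_1$ is optimal among $t$-intersecting families for $n\geq3(t+2)^3k^2$. For $t=1$ they also treated pairs of families. Two equal stars maximize $|\hf\wedge\hg|$ for $n\geq2k^2+8k$, and they expected a linear bound on $n$ to suffice. On the other hand, for $n\geq100k^2$ the maximum of $|\hi(\hf,\hg)|$ is attained by a sporadic pair, which beats the Frankl families.

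All these theorems concern ranges of $n$ in which the extremal configuration does not change. We prove complete theorems, valid for all $t$ in a linear range.

\begin{thm}\label{main-1}
There is an absolute constant $C$ such that, if $n\geq C(k-t)$ and $\hf,\hg\subset\binom{[n]}{k}$ are cross $t$-intersecting, then
\[
|\hf\wedge\hg|\leq\max_{0\leq r\leq k-t}|\ha_r\wedge\ha_r|.
\]
In the case of equality, $\hf\cup\hg$ is contained in a Frankl family.
\end{thm}

\begin{thm}\label{main-2}
There is an absolute constant $C$ such that, if $t\geq2$, $n\geq C(k-t)$ and $\hf,\hg\subset\binom{[n]}{k}$ are cross $t$-intersecting, then
\[
|\hi(\hf,\hg)|\leq\max_{1\leq r\leq k-t}|\hi(\ha_r)|.
\]
In the case of equality, $\hf\cup\hg$ is contained in a Frankl family.
\end{thm}

In particular, if $t\geq C(k-t)$ then both problems are solved for every $n$. The sporadic pair of \cite{FW} shows that $t\geq2$ is needed in Theorem \ref{main-2}. We make no attempt to compute $C$. The two maxima can be read off from the next proposition. Here and below $x_+=\max\{x,0\}$ and
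\[
K=k-t,\qquad N=n-2k+t\geq 1,\qquad\mbox{so that}\qquad n=t+N+2K.
\]

\begin{prop}\label{prop-A}
If $|M|=t+2r$, then $\ha(M)\wedge\ha(M)$ consists of the sets $D$ with $|D\cap M|\geq t$, $|D\setminus M|\leq K-r$ and $|D|\leq k$. The family $\hi(\ha(M))$ consists of those with $|D|<k$.
\end{prop}
\begin{proof}
The conditions are clearly necessary. Suppose that they hold, and put $j=k-|D|$ and $d=|M\setminus D|\leq2r$. Then $j=(d-r)+(K-r-|D\setminus M|)$, so $(d-r)_+\leq j\leq K$. Since $2(d-r)\leq d$ and $|D|+2j\leq n$, there are two disjoint $j$-sets outside $D$, each having at least $d-r$ elements in $M$. Adding them to $D$ gives two members of $\ha(M)$ with intersection $D$.
\end{proof}

For example, fix $K$ and let $t\to\infty$ with $n\sim ct^2$. Then for $r\geq1$
\[
|\hi(\ha_r)|\sim|\ha_r\wedge\ha_r|\sim\frac{c^{K-r}t^{2K}}{(2r)!\,(K-r)!},
\]
and the second relation also holds for $r=0$. Thus $\ha_{r+1}$ overtakes $\ha_r$ when $c$ drops below $\frac{K-r}{(2r+1)(2r+2)}$, and every $r$ is needed in the two theorems. The example also shows that the order of magnitude in the following corollary is best possible.

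\begin{cor}\label{cor}
There is an absolute constant $C'$ such that for $n\geq C't^2(k-t)$ the maximum in Theorem \ref{main-1} is attained at $r=0$, and the one in Theorem \ref{main-2} at $r=1$.
\end{cor}

Unlike the Complete Intersection Theorem, our theorems do not extend to all $n>2k-t$. The case $t=1$ of the next result answers the question from \cite{FKK} in the negative.

\begin{thm}\label{main-3}
For every $t\geq1$ there are $\eps>0$ and $k_0$ such that, for $k\geq k_0$ and $2k\leq n\leq(2+\eps)k$, some $t$-intersecting $\hf\subset\binom{[n]}{k}$ satisfies $|\hi(\hf)|>\max_r|\ha_r\wedge\ha_r|$.
\end{thm}

Shifting gives no apparent control over the number of intersections, and the branching process of \cite{FKK,FW} requires $n$ to be at least quadratic in $k$. We argue differently. A random intersection is compared with a fixed set $M$, and the difference is exposed one element at a time. Elements that were unlikely when exposed can be avoided by a second, suitably coupled random intersection. So they do not help to satisfy the $t$-intersection condition. All other elements cost entropy. This gives a stability result (Section 3), which is made exact in Sections 4 and 5.

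Coordinatewise couplings combined with relative entropy go back to Marton \cite{Marton}. Dependent couplings of this kind were applied to union-closed families by Sawin \cite{Sawin}, and their maximal correlation was used by Yu \cite{Yu}. Passing from an approximate to an exact result by a power-type inequality is also a known strategy, see for instance \cite{EKL}.

We shall quote two results. The {\it density} of a subfamily of $\binom{V}{a}$ is its size divided by $\binom{|V|}{a}$. Its {\it $b$-shadow} is the family of all $b$-subsets of its members.

\begin{thm}[Bollob\'as--Thomason \cite{BT}]\label{thm-BT}
If $0\leq b\leq a$, $a\geq 1$ and a non-empty subfamily of $\binom{V}{a}$ has density $x$, then its $b$-shadow has density at least $x^{b/a}$.
\end{thm}

\begin{thm}[F\"uredi \cite{Fu}]\label{thm-Fu}
Let $a,b\geq c$. Suppose that $|P_i|\leq a$, $|Q_i|\leq b$ and $|P_i\cap Q_i|\leq c$ for $1\leq i\leq m$, while $|P_i\cap Q_j|>c$ for $i\neq j$. Then $m\leq\binom{a+b-2c}{a-c}$.
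\end{thm}

We close this section with the estimates for binomial coefficients that are used later. Put
\[
\Gamma=\max_{0\leq r\leq K}\binom{t+2r}{t}\binom{n-t-2r}{K-r}.
\]
By Proposition \ref{prop-A}, $\max_r|\ha_r\wedge\ha_r|\geq\Gamma$.

\begin{prop}\label{prop-theta}
Let $n\geq16K$. There are reals $0<\theta\leq\sqrt{2K/n}$ and $A,B\geq1$ with $\Gamma=AB\theta^{-2K}$ such that, with $\zeta=\min\{1,(t+1)\theta\}$, for all integers $m,d\geq0$
\begin{align}
\binom md&\leq2A(\zeta/\theta)^d\,2^{(m-t-d)_+},\label{bin-1}\\
\binom md&\leq B\theta^{-2d}\,2^{(m-N-2d)_+}.\label{bin-2}
\end{align}
Moreover, $\max_{r\geq1}|\hi(\ha_r)|\geq\zeta^2\Gamma/2$, and if $\zeta<1$ then $K\leq2\theta^2(n-t)$.
\end{prop}
\begin{proof}
Let $a_r=\binom{t+2r}{t}$ and $b_j=\binom{N+2j}{j}$, so that $\Gamma=\max_ra_rb_{K-r}$. With $y=N+2j+2$,
\[
\frac{a_{r+1}}{a_r}=\Big(1+\frac t{2r+1}\Big)\Big(1+\frac t{2r+2}\Big),\qquad
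\frac{b_{j+1}}{b_j}=\frac{y(y-1)}{(j+1)(N+j+1)}=4+\frac{4(N^2-y)}{y^2-N^2}.
\]
In each sequence of ratios, the terms exceeding $4$ form a finite decreasing initial segment. The first $K$ ratios are at least $1+t/K$ in the first sequence and at least $2+N/K$ in the second. Let $\theta^{-2}$ be the $K$-th largest ratio in the two sequences together. Then $\theta^{-2}\geq n/(2K)>4$. Hence, for some $r^*$, the $K$ largest ratios are the first $r^*$ of the first sequence and the first $K-r^*$ of the second. The maxima $A=\max_ra_r\theta^{2r}$ and $B=\max_jb_j\theta^{2j}$ are attained at $r^*$ and $K-r^*$, so $\Gamma=AB\theta^{-2K}$.

Using $\binom{t+d}{d}^2\leq2\binom{t+d-1}{d-1}\binom{t+d+1}{d+1}$ for odd $d$, we get $\binom{t+d}d\leq2A\theta^{-d}$ for all $d$. Also $\binom{t+d}{d}\leq(t+1)^d$. This proves \eqref{bin-1} for $m\leq t+d$, and \eqref{bin-2} is clear for $m\leq N+2d$. The other cases follow by induction on $m$ from Pascal's rule, since $\zeta/\theta\geq2$ and $\theta^{-2}\geq4$.

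If $r^*\geq1$, then $|\hi(\ha_{r^*})|\geq\Gamma$. Moreover $\theta^{-2}\leq a_1\leq(t+1)^2$, so $\zeta=1$. If $r^*=0$, then $\theta^{-2}=b_K/b_{K-1}\leq2(n-t)/K$ and $|\hi(\ha_1)|\geq a_1b_{K-1}=\binom{t+2}2\theta^2\Gamma\geq\zeta^2\Gamma/2$.
\end{proof}

The symbols $\theta,\zeta,A,B$ keep this meaning from now on. Logarithms are natural.

\section{Light elements in a random set}

This section contains two probabilistic lemmas. Fix $0<\rho\leq1/100$. For a random set $W\subset[n]$ let
\[
p_i=\Pr\big(i\in W\mid W\cap[i-1]\big).
\]
An element $i$ is {\it light} if $i\in W$ and $p_i\leq\rho/2$. Let $L(W)$ be the random set of light elements.

\begin{lem}\label{lem-couple}
Let $W,W'$ be random subsets of $[n]$, defined on finite probability spaces $\Omega,\Omega'$. There is a coupling of $\Omega$ and $\Omega'$ such that the following hold for all $\phi\colon\Omega\to[0,1]$, $\phi'\colon\Omega'\to[0,1]$ and $i\in[n]$.
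\begin{itemize}
\item[(i)] $L(W)\cap L(W')=\emptyset$;
\item[(ii)] $\E[1_{i\in L(W)}\phi']\leq\rho\,\E\phi'$ and $\E[1_{i\in L(W')}\phi]\leq\rho\,\E\phi$;
\item[(iii)] $|\E[\phi\phi']-\E\phi\,\E\phi'|\leq\frac\rho2(\E\phi+\E\phi')$.
\end{itemize}
\end{lem}
\begin{proof}
Generate $W$ and $W'$ together in $n$ steps. At step $i$, the events $i\in W$ and $i\in W'$ get conditional probabilities $p_i$ and $p_i'$. We make them disjoint if $p_i,p_i'\leq\rho/2$, and independent otherwise. At the end, choose a point of $\Omega$ from its law given $W$, and independently a point of $\Omega'$ from its law given $W'$. This is a coupling, and (i) holds.

Let $H_i$ be the joint history of the first $i$ steps. The probability $p_j$ used at step $j$ depends only on $W\cap[j-1]$. Therefore $\phi_i:=\E[\phi\mid H_i]$ equals $\E[\phi\mid W\cap[i]]$, and similarly for $\phi_i'$.

We have $\E[1_{i\in L(W)}\phi']=\E[1_{i\in L(W)}\phi_i']$. Condition on $H_{i-1}$ and on whether $i\in W'$. This determines $\phi'_i$, and the conditional probability of $i\in L(W)$ is at most $\frac{\rho/2}{1-\rho/2}\leq\rho$. Together with symmetry, this gives (ii).

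Put $\delta_i=\phi_i-\phi_{i-1}$ and $\delta_i'=\phi'_i-\phi'_{i-1}$. Since $\E[\phi\phi']=\E[\phi_n\phi'_n]$, the covariance of $\phi$ and $\phi'$ is $\sum_i\E[\delta_i\delta_i']$. Given $H_{i-1}$, the variables $\delta_i,\delta'_i$ are constant multiples of $1_{i\in W}-p_i$ and $1_{i\in W'}-p_i'$. These are either independent, or have correlation $-\sqrt{p_ip_i'/((1-p_i)(1-p_i'))}\geq-\rho$. So the covariance has absolute value at most
\[
\frac\rho2\sum_i\E[\delta_i^2+\delta_i'^2]\leq\frac\rho2(\E\phi^2+\E\phi'^2)\leq\frac\rho2(\E\phi+\E\phi').\qedhere
\]
\end{proof}

The second lemma says that a family is small if its members have many elements that are not light.

\begin{lem}\label{lem-count}
Let $[n]=V_1\cup V_2$ be a partition with $|V_j|=n_j$, and let $0<\theta_1,\theta_2\leq1$. Let $\hx$ be a non-empty family of sets having exactly $d_j$ elements in $V_j$ for $j=1,2$, and let $X$ be uniform in $\hx$. There is a random set $W\supset X$ such that, with $h_j=\E|(X\cap V_j)\setminus L(W)|$,
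\[
|\hx|\leq\prod_{j=1,2}2\max\left\{\binom{n_j}{d_j},\ \theta_j^{-d_j}\right\}\left(\frac{20\theta_j}{\rho}\right)^{h_j}.
\]
\end{lem}
\begin{proof}
Put $q_j=\min\{1,3\theta_j\}$, and let $\mu$ be the product measure in which each element of $V_j$ has probability $q_j$. Independently for $j=1,2$, choose $w_j$ from ${\rm Bin}(n_j,q_j)$ conditioned to be at least $d_j$, and let $W\cap V_j$ be a uniform $w_j$-subset of $V_j$ containing $X\cap V_j$. If $\hx$ contained all sets with the given two sizes, then $W$ would have law $\mu$ conditioned on $|W\cap V_j|\geq d_j$, $j=1,2$. Hence for every $S$
\begin{equation}\label{eq-dom}
\Pr(W=S)\leq\frac{\Lambda_1\Lambda_2}{|\hx|}\mu(S),\qquad\mbox{where }\Lambda_j=\frac{\binom{n_j}{d_j}}{\Pr({\rm Bin}(n_j,q_j)\geq d_j)}.
\end{equation}
If $d_j\leq n_jq_j$, then $\Lambda_j\leq2\binom{n_j}{d_j}$, because the median of the binomial distribution is at least $\lfloor n_jq_j\rfloor$. Otherwise $q_j=3\theta_j<1$ and $n_j-d_j\leq n_j(1-q_j)$, whence
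\[
\Lambda_j\leq q_j^{-d_j}(1-q_j)^{-(n_j-d_j)}\leq q_j^{-d_j}\exp(n_jq_j)\leq\theta_j^{-d_j}.
\]

Let ${\rm kl}(p,q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}$. This quantity is non-negative and at least $p\log\frac{p}{q}-p$. So for $p>\rho/2$ we have ${\rm kl}(p,q_j)\geq p\,(\log\frac{\rho}{20\theta_j})_+$. By \eqref{eq-dom} and the chain rule for the relative entropy of $W$ with respect to $\mu$,
\[
\log\frac{\Lambda_1\Lambda_2}{|\hx|}\geq\sum_j\sum_{i\in V_j}\E\,{\rm kl}(p_i,q_j)
\geq\sum_j\Big(\log\frac{\rho}{20\theta_j}\Big)_+\E|(W\cap V_j)\setminus L(W)|
\geq\sum_jh_j\log\frac\rho{20\theta_j}.\qedhere
\]
\end{proof}

\section{Stability in cross $t$-intersecting families}

Here we show that if $|\hf\wedge\hg|$ is comparable to $\Gamma$, then almost all intersections come from one Frankl family.

Let $n\geq16K$, let $\hf,\hg\subset\binom{[n]}k$ be cross $t$-intersecting, and let $\emptyset\neq\hd\subset\hf\wedge\hg$. For each $D\in\hd$ fix {\it witnesses} $F_D\in\hf$ and $G_D\in\hg$ with $D=F_D\cap G_D$. Let $M\subset[n]$ be an arbitrary set of size $m$. To $D$ we attach the sets
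\[
f=F_D\sd M,\qquad g=G_D\sd M,\qquad X=D\sd M.
\]
The set $X$ agrees with $f\cup g$ inside $M$ and with $f\cap g$ outside $M$. Put $d_1=|X\cap M|$, $d_2=|X\setminus M|$ and
\[
s=\frac{|f|+|g|}2-K,\qquad u=|(f\sd g)\setminus M|,\qquad z=|f\cap g\cap M|.
\]
We call $\tau=(s,u,z)$ the {\it type} of $D$ with respect to $M$. From $|f|=k-m+2|f\cap M|=m-k+2|f\setminus M|$ and the same identities for $g$ we obtain
\begin{equation}\label{eq-type}
m-t-d_1=z-s,\qquad (n-m)-N-2d_2=u-s,\qquad d_1+2d_2+u+z=2K+2s.
\end{equation}
So $s$ is an integer, and the type determines $d_1$ and $d_2$. Let $\hd_\tau$ be the family of members of type $\tau$, and let $\hd_0=\hd_{(0,0,0)}$. If $D\in\hd_0$, then $F_D$ and $G_D$ agree outside $M$ and omit disjoint subsets of $M$ of the same size $r$. In this case $m=t+2r$, $d_2=K-r\geq0$, and both witnesses lie in $\ha(M)$.

For each type $\tau$ that occurs, choose $D$ uniformly in $\hd_\tau$. Apply Lemma \ref{lem-count} to $X$ with $V_1=M$, $V_2=[n]\setminus M$, $\theta_1=\theta/\zeta$ and $\theta_2=\theta^2$. Call the resulting probability space $\Omega_\tau$, and on it put $L=L(W)\cap X$. Define
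\[
\lambda_j=\E|L\cap V_j|=d_j-h_j,\qquad\gamma=h_1+2h_2+u+z,
\]
and define $x,y\in[0,1]^n$ by $x_i=\Pr(i\in f\setminus L)$ and $y_i=\Pr(i\in g\setminus L)$. All these quantities depend on $\tau$. By \eqref{eq-type},
\begin{equation}\label{eq-gamma}
2K-\lambda_1-2\lambda_2=\gamma-2s,\qquad\sum_i(x_i+y_i)\leq|f|+|g|-\lambda_1-2\lambda_2=\gamma.
\end{equation}

\begin{lem}\label{lem-types}
For any two types $\tau,\tau'$ that occur, with primes referring to $\tau'$,
\begin{align}
|\hd_\tau|&\leq8\Gamma\,\zeta^{\lambda_1}\theta^{\gamma-2s}(20/\rho)^{\gamma+|s|},\label{eq-size}\\
s+s'&\leq\langle x,y'\rangle+\langle x',y\rangle+\tfrac32\rho(\gamma+\gamma').\label{eq-pair}
\end{align}
\end{lem}
\begin{proof}
Lemma \ref{lem-count}, together with \eqref{bin-1}, \eqref{bin-2} and \eqref{eq-type}, gives
\[
|\hd_\tau|\leq8AB\,(\zeta/\theta)^{\lambda_1}\theta^{-2\lambda_2}\,2^{2|s|+u+z}(20/\rho)^{h_1+h_2}.
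\]
Now \eqref{eq-size} follows from $AB=\Gamma\theta^{2K}$ and \eqref{eq-gamma}.

Couple $\Omega_\tau$ and $\Omega_{\tau'}$ by Lemma \ref{lem-couple}. The cross $t$-intersecting property says that $|f\sd g'|\leq2K$ and $|f'\sd g|\leq2K$. Adding these inequalities gives
\[
s+s'\leq|f\cap g'|+|f'\cap g|.
\]
By (i), each element of $f\cap g'$ lies in $(f\setminus L)\cap(g'\setminus L')$, in $L\cap(g'\setminus L')$ or in $(f\setminus L)\cap L'$. Applying (iii) to the first set and (ii) to the others, we get
\[
\E|f\cap g'|\leq\langle x,y'\rangle+\tfrac32\rho\sum_i(x_i+y_i').
\]
The same holds with the two types exchanged, and \eqref{eq-pair} follows from \eqref{eq-gamma}.
\end{proof}

Now choose $M$ by majority: for $D$ uniform in $\hd$, let
\begin{equation}\label{eq-M}
M=\{i\colon\Pr(i\in F_D)+\Pr(i\in G_D)>1\}.
\end{equation}
A bar denotes the average over types with weights $\pi_\tau=|\hd_\tau|/|\hd|$. Put $\Delta=\bar\gamma-2\bar s$.

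\begin{prop}\label{prop-stab}
With $M$ as in \eqref{eq-M}, we have $\bar\gamma+\overline{|s|}\leq4\Delta$. In particular $|\hd\setminus\hd_0|\leq4\Delta|\hd|$. Moreover,
\begin{equation}\label{eq-stab}
|\hd|\leq96\,\Gamma\,\zeta^{\bar\lambda_1}\left((40/\rho)^4\theta\right)^{\Delta}.
\end{equation}
\end{prop}
\begin{proof}
By the choice of $M$ we have $\bar x_i+\bar y_i\leq1$, so $2\bar x_i\bar y_i\leq(\bar x_i+\bar y_i)/2$. Averaging \eqref{eq-pair} over independent $\tau,\tau'$ gives $2\bar s\leq(\frac12+3\rho)\bar\gamma$. Thus $\Delta\geq0.47\bar\gamma$. Taking $\tau'=\tau$ in \eqref{eq-pair} and using $2x_iy_i\leq x_i+y_i$ gives $2s_+\leq1.03\gamma$. Since $|s|=2s_+-s$,
\[
\bar\gamma+\overline{|s|}\leq2.03\bar\gamma+\frac{\Delta-\bar\gamma}2\leq4\Delta.
\]
The bound on $|\hd\setminus\hd_0|$ follows because $\gamma+|s|\geq|s|+u+z\geq1$ for every non-zero type.

We have $\sum_\tau2^{-|s|-u-z}\leq12$. So Jensen's inequality gives $\sum_\tau\pi_\tau\log(1/\pi_\tau)\leq\log12+4\Delta\log2$. Substituting this and \eqref{eq-size} into
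\[
\log|\hd|=\sum_\tau\pi_\tau\log|\hd_\tau|+\sum_\tau\pi_\tau\log(1/\pi_\tau)
\]
proves \eqref{eq-stab}.
\end{proof}

\section{Intersections in cross $t$-intersecting families}

In this section we turn stability into an exact result and prove Theorem \ref{main-1}.

If Theorem \ref{main-1} or \ref{main-2} failed for every $C$, there would be a sequence of counterexamples with $n/K\to\infty$. Accordingly, in Sections 4 and 5 we consider a sequence of instances $(n,k,t,\hf,\hg)$ with $n/K\to\infty$, so that $\theta\to0$. Asymptotic notation refers to this sequence, and all assertions are meant for its sufficiently late terms. We let $\hd$ be either $\hf\wedge\hg$ or $\hi(\hf,\hg)$, and we assume that $|\hd|$ is at least the maximum in the corresponding theorem. It suffices to prove that $\hf\cup\hg$ lies in a Frankl family, with $r\geq 1$ in the second case.

\begin{lem}\label{lem-exact}
Let $|M|=t+2r$ with $0\leq r\leq K$. Put $V_1=M$, $V_2=[n]\setminus M$, $n_j=|V_j|$, $e_1=2r$ and $e_2=K-r$. Suppose that, with types taken with respect to $M$,
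\begin{equation}\label{eq-hyp}
|\hd_0|=(1-o(1))|\hd|,\quad|\hd_0|\geq\theta^3\Gamma,\quad r<t,\quad e_j\leq2+\sqrt\theta\,n_j\ \ (j=1,2).
\end{equation}
Then $\hf\cup\hg\subset\ha(M)$, and $r\geq 1$ if $\hd=\hi(\hf,\hg)$.
\end{lem}
\begin{proof}
The members of $\hd_0$ have size $k-r$, which gives the last assertion. Let $\hl$ be the family of sets with exactly $e_j$ elements in $V_j$ for $j=1,2$. Then $D\sd M\in\hl$ for all $D\in\hd_0$, so $|\hl|\geq\theta^3\Gamma$. Call $S\in\hl$ {\it missing} if $S\sd M\notin\hd_0$, and let $\beta$ be the proportion of missing sets. Put $\xi_\tau=|\hd_\tau|/|\hl|$.

Let $\hd^*$ be $\ha(M)\wedge\ha(M)$ or $\hi(\ha(M))$, according to the meaning of $\hd$. By Proposition \ref{prop-A} and \eqref{eq-type}, $\hd^*$ contains $S\sd M$ for every $S\in\hl$, and it contains every $D\in\hd$ with $s\leq0$. If such a $D$ has $D\sd M\in\hl$, then $s=u=z$ by \eqref{eq-type}, so $D\in\hd_0$. Therefore
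\begin{equation}\label{eq-compare}
|\hd^*|\leq|\hd|\leq|\hd^*|-\beta|\hl|+|\hl|\sum_{\tau\colon s\geq1}\xi_\tau.
\end{equation}
We shall show that the last sum is at most $\beta/2$.

\begin{claim}\label{cl-miss}
Let $H\in(\hf\cup\hg)\setminus\ha(M)$ and $Y=H\sd M$. Every $S\in\hl$ that minimizes $|S\cap Y|$ is missing.
\end{claim}
\begin{proof}
For some $i\geq1$ we have $|Y\cap V_1|=r+i$ and $|Y\cap V_2|=e_2+i$. Suppose that $S$ is not missing. One of the witnesses $H'$ of $S\sd M$ satisfies $|H\cap H'|\geq t$, and $Y'=H'\sd M$ is a $K$-subset of $S$. From $|Y\sd Y'|\leq2K$ we get $i\leq|Y\cap Y'|$. Hence $i\leq K$ and $i\leq|S\cap Y|$. On the other hand, by minimality and $n_2=N+2e_2$,
\[
|S\cap Y|=(r+i-t)_++(i-N)_+.
\]
Each summand is less than $i$, so both are positive. Then $t<2K$ and $N<K$, so $n<5K$, a contradiction.
\end{proof}

In the next two claims, $\tau=(s,u,z)$ is a type that occurs, $s\geq1$, and $\sigma=s+u+z$. The estimates are uniform in $\tau$. Note that $\xi_\tau=o(1)$ by \eqref{eq-hyp}.

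\begin{claim}\label{cl-abs}
$\xi_\tau\leq\theta^{\sigma/2-17}$.
\end{claim}
\begin{proof}
Apply Lemma \ref{lem-types} with $\rho=1/100$ and $\tau'=(0,0,0)$. From \eqref{eq-size} we get $\theta^3\leq8(2000\theta)^{\gamma'}$, so $\gamma'\leq4$. The two inner products in \eqref{eq-pair} add up to at most $\gamma'$. Hence $s\leq5+\gamma/50$ and $\sigma\leq5+1.02\gamma$. Now \eqref{eq-size} gives
\[
\xi_\tau\leq8\theta^{-3}\,\theta^{0.96\gamma-10}\,2000^{1.02\gamma+5}\leq\theta^{0.9\gamma-14}\leq\theta^{\sigma/2-17}.\qedhere
\]
\end{proof}

\begin{claim}\label{cl-rel}
$\xi_\tau^{1/2}\leq2^{401\sigma}\beta$.
\end{claim}
\begin{proof}
By \eqref{eq-type}, $d_1=e_1+s-z$ and $d_2=e_2+(s-u)/2$. Let $\hl_\tau$ be the family of all sets with exactly $d_j$ elements in $V_j$, and let $\alpha=|\hd_\tau|/|\hl_\tau|$. By \eqref{bin-1}, \eqref{bin-2} and \eqref{eq-type},
\[
|\hl_\tau|\leq2\Gamma\theta^{-2s}(2\theta)^{u+z}\leq\theta^{-6\sigma}|\hl|,\qquad\mbox{so}\qquad\alpha\geq\theta^{6\sigma}\xi_\tau.
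\]

Call $V_j$ {\it large} if $n_j\geq100\sigma$, and {\it small} otherwise. Put $c_j=\lfloor n_j/4\rfloor$ for large $V_j$ and $c_j=e_j$ for small $V_j$. If $V_j$ is large, then $c_j\geq n_j/5\geq e_j$, and $|(f\cup g)\cap V_j|\leq e_j+\sigma\leq n_j/4$ for all $D\in\hd_\tau$. Let $\hz$ consist of the pairs $(Z_1,Z_2)\in\binom{V_1}{c_1}\times\binom{V_2}{c_2}$ such that every member of $\hl$ inside $Z_1\cup Z_2$ is missing.

Choose $X$ uniformly in $\hl_\tau$. Given $X$, choose $Z_1$ and $Z_2$ independently, where $Z_j$ is a uniform $c_j$-subset of $V_j\setminus X$ if $V_j$ is large, and of $V_j$ if it is small. By symmetry, $(Z_1,Z_2)$ is uniform. With probability $\alpha$ we have $X=D\sd M$ for some $D\in\hd_\tau$. Condition on such an $X$. Since $s\geq1$, some witness $H$ of $D$ has $|H\sd M|>K$, that is, $H\notin\ha(M)$.

If $V_j$ is large, then $f\cup g$ has at most $u$ elements in $V_j\setminus X$. So $Z_j$ avoids $f\cup g$ with probability at least $(2/3)^u$. If $V_j$ is small, then with probability at least $2^{-100\sigma}$ the set $Z_j$ has the least possible intersection with $H\sd M$. When the relevant event occurs for both $j$, Claim \ref{cl-miss} gives $(Z_1,Z_2)\in\hz$. Thus $\hz$ has density at least $2^{-200\sigma}\alpha$.

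Put $\kappa=5\sqrt\theta$ and $\eta=2^{-100\sigma}$. If a subfamily of $\binom{V_j}{c_j}$ has density $v$, then its $e_j$-shadow has density at least $\eta v^\kappa$. Indeed, we may assume that $v\geq2^{-n_j}$. For small $V_j$ this already gives the assertion. For large $V_j$ use Theorem \ref{thm-BT}, together with $e_j/c_j\leq\kappa+10/n_j$ and $v^{10/n_j}\geq2^{-10}$.

Let $\psi(Z_1)$ be the density of $\{Z_2\colon(Z_1,Z_2)\in\hz\}$. Among the members of $\hl$ with a given trace $S_1$ on $V_1$, the proportion of missing sets is at least $\eta\max_{Z_1\supset S_1}\psi(Z_1)^\kappa$. Apply the shadow bound to the level sets of $\psi$, and then Minkowski's inequality in $L^{1/\kappa}$. For uniform $Z_1$ this gives
\[
\beta\geq\eta^2\int_0^1\Pr(\psi^\kappa>v)^\kappa\,dv\geq\eta^2\,\|\psi^\kappa\|_{1/\kappa}=\eta^2(\E\psi)^\kappa\geq2^{-400\sigma}\theta^{6\kappa\sigma}\xi_\tau^\kappa.
\]
The claim follows since $\theta^{6\kappa}\to1$, $\kappa\leq1/2$ and $\xi_\tau\leq1$.
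\end{proof}

By Claim \ref{cl-rel}, $\sum_{s\geq1}\xi_\tau\leq\beta\sum_{s\geq1}2^{401\sigma}\xi_\tau^{1/2}$. There are at most $\sigma^2$ types with $s\geq 1$ and a given $\sigma$. Those with $\sigma\leq68$ contribute $o(1)$ to the last sum, as $\xi_\tau=o(1)$. For the others, Claim \ref{cl-abs} gives $\xi_\tau^{1/2}\leq\theta^{\sigma/8}$, so they also contribute $o(1)$. Now \eqref{eq-compare} forces $\beta=0$. By Claim \ref{cl-miss}, $\hf\cup\hg\subset\ha(M)$.
\end{proof}

\begin{lem}\label{lem-dense}
If $|\hd|\geq c\Gamma$ for a constant $c>0$, then the set $M$ in \eqref{eq-M} satisfies the hypotheses of Lemma \ref{lem-exact}, with $r=O(\theta t)$.
\end{lem}
\begin{proof}
By \eqref{eq-stab} with $\rho=1/100$ we have $\Delta=o(1)$, so $|\hd_0|=(1-o(1))|\hd|\geq c\Gamma/2$. In particular, $|M|=t+2r$ for some $0\leq r\leq K$. The numbers $\binom{n_1}{e_1}\theta^{e_1}\leq2A$ and $\binom{n_2}{e_2}\theta^{2e_2}\leq B$ have product at least $|\hd_0|\theta^{2K}\geq cAB/2$. So each of them is at least $c/4$. Since $\binom{n_j}{e_j}\leq(3n_j/e_j)^{e_j}$ for $e_j\geq1$, we get $e_j=O(\theta n_j)$. For $j=1$ this says $2r=O(\theta(t+2r))$. Hence $r=O(\theta t)$ and $r<t$.
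\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
For $\hd=\hf\wedge\hg$ we have $|\hd|\geq\Gamma$. Apply Lemmas \ref{lem-dense} and \ref{lem-exact}.
\end{proof}

\section{Distinct intersections in cross $t$-intersecting families}

We turn to Theorem \ref{main-2}. The new difficulty is that the maximum is much smaller than $\Gamma$ when $\zeta$ is small. In that case we delete light elements and reduce the problem to $(t+1)$-uniform families.

\begin{proof}[Proof of Theorem \ref{main-2}]
Let $t\geq2$ and $\hd=\hi(\hf,\hg)$. By Proposition \ref{prop-theta}, $|\hd|\geq\zeta^2\Gamma/2$. If $\zeta$ is bounded away from $0$, then Lemmas \ref{lem-dense} and \ref{lem-exact} apply. Passing to a subsequence, we may therefore assume that $\zeta\to0$. Then $K\leq2\theta^2(n-t)$.

Take $M$ as in \eqref{eq-M} and $\rho=1/\log(1/\zeta)=o(1)$. Since $\theta\leq\zeta$, we have $(40/\rho)^4\theta\leq\zeta^{1-o(1)}$. So Proposition \ref{prop-stab} yields
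\[
\bar\lambda_1+\Delta\leq2+o(1),\qquad\bar\gamma=O(1).
\]
Choose a type $\tau$ with probability $\pi_\tau$, and then a point of $\Omega_\tau$. The resulting $D$ is uniform in $\hd$, and $L\setminus M\subset D$. Define
\[
P=F_D\setminus(L\setminus M),\qquad Q=G_D\setminus(L\setminus M),\qquad\nu=K-|L\setminus M|.
\]
Then $P\neq Q$ and $|P|=|Q|=t+\nu$. Writing $\tilde P=P\sd M$ and $\tilde Q=Q\sd M$, we get from \eqref{eq-gamma}
\begin{equation}\label{eq-nu}
\E\nu=\frac{\bar\lambda_1+\Delta}2\leq1+o(1),\qquad\E(|\tilde P|+|\tilde Q|)=\bar\gamma+\bar\lambda_1=O(1).
\end{equation}
Call two pairs $(P,Q)$ and $(P',Q')$ {\it compatible} if $|P\cap Q'|\geq t$ and $|P'\cap Q|\geq t$.

\begin{claim}\label{cl-indep}
We have $\E(-\nu)_+=o(1)$, and two independent copies of $(P,Q)$ are compatible with probability $1-o(1)$.
\end{claim}
\begin{proof}
First choose two types independently and couple their spaces by Lemma \ref{lem-couple}. Properties (i)--(iii) survive the averaging over the types. By (i), every element of $F_D\cap G_{D'}$ outside $P\cap Q'$ lies in $L\cap(g'\setminus L')$ or in $(f\setminus L)\cap L'$. So (ii) gives
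\[
\E(t-|P\cap Q'|)_+\leq\rho\bar\gamma=o(1).
\]
Since $|P\cap Q'|\leq t+\nu$, the first assertion follows. We also see that the event $|P\cap Q'|<t$ has probability $o(1)$ for coupled copies. It remains to prove this for independent copies.

Fix $\eps>0$ and let $J=\{i\colon\Pr(i\in\tilde P)>\eps\}$. By \eqref{eq-nu}, $|J|=O(1/\eps)$. For coupled as well as for independent copies, $\E|(\tilde P\cap\tilde Q')\setminus J|=O(\eps+\rho)$, by (iii) and \eqref{eq-nu}. Also $|\tilde P|,|\tilde Q'|\leq1/\eps$ with probability $1-O(\eps)$. Note that
\[
|P\cap Q'|=|M|-|\tilde P\cap M|-|\tilde Q'\cap M|+|\tilde P\cap\tilde Q'|.
\]
Thus, up to probability $O(\eps+\rho)$ under either distribution, the event $|P\cap Q'|<t$ coincides with one and the same event determined by the two variables
\[
\big(\tilde P\cap J,\ \min\{|\tilde P\cap M|,1/\eps\}\big)\quad\mbox{and}\quad\big(\tilde Q'\cap J,\ \min\{|\tilde Q'\cap M|,1/\eps\}\big).
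\]
The number of values of these variables is bounded in terms of $\eps$. By (iii), the probabilities of the latter event under the two distributions differ by $o(1)$. As $\eps$ is arbitrary, the claim follows.
\end{proof}

Call a pair $(P,Q)$ {\it proper} if $|P|=|Q|=t+1$ and $|P\cap Q|=t$.

\begin{claim}\label{cl-proper}
The random pair $(P,Q)$ is proper with probability $1-o(1)$.
\end{claim}
\begin{proof}
By Theorem \ref{thm-Fu}, there are no seven pairwise compatible pairs with $\nu\leq1$ and $|P\cap Q|\leq t-1$. By Claim \ref{cl-indep}, seven independent copies are pairwise compatible with probability $1-o(1)$. Hence the event that $\nu\leq1$ and $|P\cap Q|\leq t-1$ has probability $o(1)$. Since $P\neq Q$, it contains the event $\nu\leq0$. Finally, by \eqref{eq-nu},
\[
\Pr(\nu\geq2)\leq\E(\nu-1)_+=\E(\nu-1)+\E(-\nu)_++\Pr(\nu\leq0)\leq o(1).\qedhere
\]
\end{proof}

\begin{claim}\label{cl-V}
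There is a $(t+2)$-set $V$ such that $P\cup Q=V$ with probability $1-o(1)$.
\end{claim}
\begin{proof}
Let $\eta=o(1)$ be the probability that two independent copies are incompatible. Call a proper pair {\it typical} if it is incompatible with a random copy with probability at most $\sqrt\eta$. By Claim \ref{cl-proper} and Markov's inequality, a random pair is typical with probability $1-o(1)$.

If $(P,Q)$ is proper and $P\cap Q$ is a given set $T$, then $D$ is a $(k-1)$-set containing $T$. Since $|\hd|\geq|\hi(\ha_1)|\geq\binom{t+2}2\binom{n-t-2}{K-1}$ and $K=o(n-t)$, this has probability at most $(1+o(1))/\binom{t+2}2$. For $t\geq2$ we have $2t+1\leq\frac56\binom{t+2}2$. Consequently:
\begin{itemize}
\item[$(*)$] Given at most ten typical pairs and a list of at most $2t+1$ sets, there is a typical pair $(P,Q)$, compatible with all the given pairs, such that $P\cap Q$ is not on the list.
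\end{itemize}

We first show that any two typical pairs $(P_1,Q_1)$, $(P_2,Q_2)$ satisfy $|P_1\cap P_2|\geq t$. Suppose not. By $(*)$, some $(t+1)$-set meets both $P_1$ and $P_2$ in at least $t$ elements. So we may write $P_1=Z\cup\{1,2\}$ and $P_2=Z\cup\{3,4\}$ with $|Z|=t-1$. Every such $(t+1)$-set is the union of $Z$ and an edge of the $4$-cycle with parts $\{1,2\}$ and $\{3,4\}$.

Use $(*)$ to find a typical pair $(P_3,Q_3)$, compatible with both, whose intersection is none of the four sets $Z\cup\{i\}$, $1\leq i\leq4$. Then $|P_3\cap Z|=t-2$ and $|P_3\setminus Z|=3$. If a proper pair $(P,Q)$ is compatible with all three pairs, then $Q\setminus Z$ is an edge of the $4$-cycle inside $P_3\setminus Z$. This leaves at most two choices for $Q$, and if there are two, they share $t$ elements. So there are at most $2t+1$ choices for $P\cap Q$, contrary to $(*)$. Thus $|P_1\cap P_2|\geq t$, and by symmetry $|Q_1\cap Q_2|\geq t$.

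It follows that the first components of two typical pairs have at most $2t+1$ subsets of size $t$ in total, and the same is true for second components. So repeated use of $(*)$ produces at most five pairwise compatible typical pairs which include three distinct first components and three distinct second components. Each of their first components meets each of their second components in at least $t$ elements.

Three distinct $(t+1)$-sets that pairwise share $t$ elements either contain a common $t$-set $T$ or lie in a common $(t+2)$-set $V$. A $(t+1)$-set meeting all three in at least $t$ elements must contain $T$ in the first case, and must lie in $V$ in the second. Apply this to the three first components and then to the three second components. In the first case, every proper pair compatible with the chosen ones has intersection $T$, contrary to $(*)$. In the second case, every such pair has union $V$, which proves the claim.
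\end{proof}

If $(P,Q)$ is proper and $P\cup Q=V$, then $F_D$ and $G_D$ agree outside $V$, and each omits one element of $V$, the two elements being different. So $D$ has type $(0,0,0)$ with respect to $V$. By Claims \ref{cl-proper} and \ref{cl-V}, the number of such $D$ is $(1-o(1))|\hd|\geq\theta^3\Gamma$. Moreover, for $V$ we have $r=1<t$, $e_1=2$ and $e_2<K\leq2\theta^2(n-t)$. Thus \eqref{eq-hyp} holds with $V$ in place of $M$, and Lemma \ref{lem-exact} gives $\hf\cup\hg\subset\ha(V)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Consider a sequence of extremal pairs with $n/(t^2K)\to\infty$. Then $\theta t\to0$ and $\zeta\to0$. For $\hf\wedge\hg$, Lemma \ref{lem-dense} gives $r=0$. For $\hi(\hf,\hg)$, the preceding proof gives $r=1$.
\end{proof}

\section{Further problems and results}

Taking complements turns cross $t$-intersecting families of $k$-sets into cross $N$-intersecting families of $(n-k)$-sets. It preserves $K$ and maps Frankl families to Frankl families. So Theorem \ref{main-1} also determines the maximum number of unions.

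\begin{cor}
If $n\geq C(k-t)$, then among cross $t$-intersecting $\hf,\hg\subset\binom{[n]}k$ the number of sets $F\cup G$ with $F\in\hf$, $G\in\hg$ is maximized by $\hf=\hg=\ha_r$ for some $r$.
\end{cor}

Next we show that the Frankl families are not optimal near $n=2k$. The construction is the well-known intersecting variant of the tribes of Ben-Or and Linial \cite{BL}.

\begin{proof}[Proof of Theorem \ref{main-3}]
Fix $t$. It suffices to consider a sequence with $k\to\infty$, $n\geq2k$ and $p=k/n\to1/2$. We compare the numbers of sets of size less than $k$ that fail to be intersections.

Let $r$ be optimal, $m=t+2r$ and $M=[m]$. Passing to a subsequence, assume that $m$ is constant, or $n-m$ is constant, or both tend to infinity. Fix $j\geq1$ and let $D$ be a uniform $(k-j)$-set. By Proposition \ref{prop-A}, $D\notin\ha_r\wedge\ha_r$ on each of the events
\[
D\cap M=\emptyset,\qquad D\supset[n]\setminus M,\qquad|D\cap M|<m/2-j.
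\]
In the three cases, the corresponding event has probability at least $c-o(1)$, where $c>0$ does not depend on $j$. In the third case this follows from the central limit theorem, as the hypergeometric variable $|D\cap M|$ has mean at most $m/2$ and variance tending to infinity. Since $\binom n{k-j}\sim\binom nk$ for each fixed $j$, we get
\begin{equation}\label{eq-loss}
\bigg(\sum_{i<k}\binom ni-|\ha_r\wedge\ha_r|\bigg)\Big/\binom nk\to\infty.
\end{equation}

Put $\delta=1-2p+n^{-1/2}$ and $w=\lceil1.2\log(1/\delta)\rceil$. Take $t$ disjoint grids in $[n]$, each with $2^w$ rows of $w$ elements. Together they have $O(\sqrt n)$ elements. Let $\hf$ consist of the $k$-sets which, in every grid, meet all rows and contain some row. This family is $t$-intersecting.

Call $D\subset[n]$ {\it good} if every grid has two rows each containing exactly one element outside $D$. Let $y$ be the total number of rows disjoint from $D$. If $D$ is good and $|D|\leq k-t-y$, then $D\in\hi(\hf)$. Indeed, two disjoint sets of $t+y$ new elements each complete a row in every grid and meet all empty rows. As $n\geq2k$, they can be enlarged to disjoint sets of size $k-|D|$ outside $D$.

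Now let $D$ contain each element independently with probability $p$. Since $\delta w\to0$, we have $\E y=t(2-2p)^w=O(1)$. In each grid, the number of rows with exactly one element outside $D$ is binomial with mean $(1+o(1))w$. So $D$ fails to be good with probability $\exp(-(1-o(1))w)=o(\delta)$. By Stirling's formula,
\[
\sum_{i<k}\binom ni-|\hi(\hf)|=O(\sqrt n)\binom nk\sum_{j\geq1}\Big(\frac p{1-p}\Big)^j\Pr\big(|D|=k-j,\ D\notin\hi(\hf)\big).
\]
Condition on the trace of $D$ on the grids. Then each value of $|D|$ has probability $O(n^{-1/2})$. So the sum over $j$ is $O((t+y)n^{-1/2})$ for a good trace. For any trace it is at most $1$, and it is $O(n^{-1/2}/(1-2p))$ if $p<1/2$; hence it is $O(n^{-1/2}/\delta)$. Averaging over the traces, the left-hand side is $O(\binom nk)$. Comparison with \eqref{eq-loss} completes the proof.
\end{proof}

The range between Theorem \ref{main-3} and Theorems \ref{main-1} and \ref{main-2} remains open.

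\begin{prob}
Find the least constants $C$ for which the inequalities in Theorems \ref{main-1} and \ref{main-2} hold.
\end{prob}

\begin{prob}
Is there an absolute constant $c$ such that $|\hf\wedge\hg|\leq c\max_r|\ha_r\wedge\ha_r|$ for all $n>2k-t$ and all cross $t$-intersecting $\hf,\hg\subset\binom{[n]}k$?
\end{prob}

\begin{thebibliography}{99}
\bibitem{AK} R. Ahlswede, L.H. Khachatrian, The complete intersection theorem for systems of finite sets, European J. Combin. 18 (1997), 125--136.
\bibitem{BL} M. Ben-Or, N. Linial, Collective coin flipping, robust voting schemes and minima of Banzhaf values, Proc. 26th FOCS (1985), 408--416.
\bibitem{BT} B. Bollob\'as, A. Thomason, Threshold functions, Combinatorica 7 (1987), 35--38.
\bibitem{EKL} D. Ellis, N. Keller, N. Lifshitz, Stability versions of Erd\H{o}s--Ko--Rado type theorems via isoperimetry, J. Eur. Math. Soc. 21 (2019), 3857--3902.
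\bibitem{EKR} P. Erd\H{o}s, C. Ko, R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. 12 (1961), 313--320.
\bibitem{F78} P. Frankl, The Erd\H{o}s--Ko--Rado theorem is true for $n=ckt$, Coll. Math. Soc. J. Bolyai 18 (1978), 365--375.
\bibitem{FKK} P. Frankl, S. Kiselev, A. Kupavskii, On the maximum number of distinct intersections in an intersecting family, Discrete Math. 345 (2022), 112757.
\bibitem{FW} P. Frankl, J. Wang, Intersections and distinct intersections in cross-intersecting families, European J. Combin. 110 (2023); arXiv:2205.00109.
\bibitem{Fu} Z. F\"uredi, Geometrical solution of an intersection problem for two hypergraphs, European J. Combin. 5 (1984), 133--136.
\bibitem{Marton} K. Marton, A simple proof of the blowing-up lemma, IEEE Trans. Inform. Theory 32 (1986), 445--446.
\bibitem{Sawin} W. Sawin, An improved lower bound for the union-closed set conjecture, arXiv:2211.11504.
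\bibitem{Yu} L. Yu, Dimension-free bounds for the union-closed sets conjecture, arXiv:2212.00658.
\end{thebibliography}
\end{document}
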